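# RESAMPLING ARBITRARY STATISTICS UNDER NONUNIFORM SPATIAL DESIGNS AND LONG-RANGE DEPENDENCE

Claude

*Autonomous unpublished manuscript*

A stationary random field is observed at random sites having an unknown, nonuniform density. The resampling methods available for such designs require a mixing field and a Gaussian approximation. We remove both requirements. Blocks are thinned until their sites form a small copy of the whole design, and the resulting subsampling distribution is shown to be consistent for every statistic that has a limit law, with or without infill. A variance inequality, uniform in the block size, extends this result from mixing fields to arbitrary functions of a wide class of long-range dependent Gaussian fields. A variant covers clustered and preferential sampling. For $M$-estimators of trend parameters, a single procedure gives asymptotically exact confidence intervals without knowledge of the rate of convergence or the type of limit. It also estimates the sampling distribution to within any prescribed $\delta>0$, and no method can achieve $\delta=0$.

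**1. Introduction.** For regularly spaced mixing data, Politis and Romano [23] showed that subsampling works for essentially any statistic that has a limit law. Politis, Paparoditis and Romano [22] carried subsampling over to sites generated by a homogeneous Poisson process. Actual sampling sites are seldom homogeneous. Lahiri and Zhu [19] therefore allowed a nonuniform design density and infill sampling, and sought resampling methods that adjust automatically to the design, the asymptotic structure and the dependence. They showed that a natural block bootstrap fails, and that a grid-based version is valid for asymptotically normal $M$-estimators under strong mixing. Later methods for these designs [4, 16, 24] also rest on weak dependence and Gaussian approximation. To our knowledge, no counterpart of the Politis–Romano theorem has been available for nonuniform designs. This paper proves one, in a form that also allows long-range dependence.

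The difficulty is already visible for the sample mean. Suppose that $n$ sites are drawn from the density $\lambda^{-d}f(\cdot/\lambda)$ on a cube of side $\lambda$, that $n/\lambda^d\to c$, and that the field is mixing with covariance function $\sigma$. By [19], the normalized mean has asymptotic variance $\sigma(0)/c+\int f^2\int\sigma$. A small block near the point $\lambda x$ sees an almost uniform design of intensity $cf(x)$, for which the corresponding variance is $\sigma(0)/\{cf(x)\}+\int\sigma$. Thus no block resembles the whole sample. The grid-based bootstrap succeeds because adding many blocks averages the local variances correctly. That is enough when the limit is determined by a variance, but not otherwise (cf. [17]).

Our remedy is to impose the global design on each block. We delete sites at random so that the survivors follow a rescaled estimate of $f$, and we keep the blocks in which enough sites survive. Each such block is then a small copy of the entire experiment. We call this *design-replicating subsampling*, or the DRS method. Its error obeys a finite-sample bound that is the same for all statistics (Theorem 2), and consistency follows from the existence of a limit law (Theorem 3). The same idea applies when the sites are clustered or depend on the field (Theorem 4).

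A second difficulty is that long-range dependent fields need not be strongly mixing. Theorem 1 supplies a substitute. For Gaussian fields whose spectral density is essentially a Muckenhoupt weight, it bounds the variance of a sum of arbitrary functions of disjoint blocks, uniformly in the size and the arrangement of the blocks. We combine these results to treat spatial regression when both the rate and the limit law are unknown (Theorem 5), and we show that the precision obtained there cannot be improved to consistency (Proposition 1).

Several ingredients have precedents. Guan and Loh [10] thin an inhomogeneous point pattern to a homogeneous one in order to estimate a variance; our thinning runs in the opposite direction. McElroy and Politis [21] subsample heavy-tailed fields at homogeneous Poisson sites. For long-memory time series, subsampling of the mean goes back to Hall, Jing and Lahiri [11]. General statistics of Gaussian-subordinated series were treated by Betken and Wendler [6], with a restriction on the block length, and by Bai and Taqqu [2], who allow all block lengths $o(n)$ for spectral densities of fractionally integrated type. These are the results closest to Theorem 1. Unknown rates are handled by estimation in [5] and by self-normalization in [3], and we borrow the latter device.

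Section 2 describes the design and the dependence condition, and Section 3 gives the variance inequality. The DRS method is studied in Section 4 and applied to regression in Section 5. The proofs occupy Sections 6–9.

**2. The sampling design and the dependence condition.**

2.1. *The stochastic design.* We use the framework of [19]. Put $\mathcal U=[-1/2,1/2)^d$. Let $R_0\subset\mathcal U$ be a nonempty Borel set contained in the closure of its interior, and let $f$ be a probability density on $R_0$ that is continuous and positive on $\bar R_0$. The sampling region is $\lambda_nR_0$ and the sites are $s_i=\lambda_nX_i$, where $X_1,\dots,X_n$ are i.i.d. with density $f$. We assume that
$$\lambda_n\to\infty,\qquad n/\lambda_n^d\to c\in(0,\infty].$$
The case $c=\infty$ corresponds to infill sampling. We often write $\lambda$ for $\lambda_n$.

At the sites we observe a strictly stationary, jointly measurable random field $W$, independent of the $X_i$. It may be vector valued, and so may include stationary covariates.

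Let $\mathcal E(\lambda,n,g)$ be the experiment with data $(X_i,W(\lambda X_i))_{i\le n}$, where the $X_i$ are i.i.d. with density $g$ on $R_0$. A *root* $T_{\lambda,n}$ is any measurable function of these data with values in a fixed Euclidean space. It may involve unknown parameters, as in $T_{\lambda,n}=\tau_{\lambda,n}(\hat\theta-\theta)$. Its law in $\mathcal E(\lambda,n,g)$ is denoted by $J_{\lambda,n,g}$.

A sequence of triples $(\lambda,n,g)$ is called *admissible* if $\lambda\to\infty$, $n/\lambda^d\to c$ and $g\to f$ uniformly. Laws on $\mathbb R$ are identified with their distribution functions, $\|\cdot\|_\infty$ is the supremum norm, and $C$ is a generic constant.

2.2. *The dependence condition.* The *blocks* of side $b$ are the cubes $B_k=b(k+\mathcal U)$, $k\in\mathbb Z^d$.

(D) There is a sequence $\rho(K)\downarrow0$ with the following property. For every $b\ge1$, every set $A\subset\mathbb Z^d$ of size $K$, and all $[0,1]$-valued variables $F_k$ measurable with respect to $\{W(s):s\in B_k\}$,
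$$\operatorname{Var}\Big(K^{-1}\sum_{k\in A}F_k\Big)\le\rho(K).$$

This is weaker than the mixing assumption of [19]. Suppose that the strong-mixing coefficient between sets of volume at most $v$ at distance $a$ is at most $Ca^{-\tau_1}v^{\tau_2}$ for $a,v\ge1$, with $\tau_1>0$ and $d\tau_2\le\tau_1$. Then $|\operatorname{Cov}(F_k,F_l)|\le CI^{-\tau_1}$ whenever $\|k-l\|_\infty>I$, for every integer $I\ge1$ and every $b\ge1$. The variance in (D) is thus at most $(2I+1)^d/K+CI^{-\tau_1}$, and (D) holds with a polynomial rate.

Condition (D) is also stable under combination. If independent fields $W_1,W_2$ satisfy it with rates $\rho_1,\rho_2$, then conditioning on $W_2$ shows that any measurable function $\Phi(W_1(s),W_2(s))$ satisfies it with rate $\rho_1+\rho_2$. No moments are involved, so heavy tails are allowed.

**3. Gaussian fields with long-range dependence.** Let $G$ be a centered stationary Gaussian field with covariance function $\int e^{is\cdot\omega}h(\omega)\,d\omega$. Write $\langle v\rangle=1+|v|$. We impose the following condition on the spectral density.

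(S) $h=h_1h_2$, where $h_2>0$ satisfies $h_2(\omega+v)\le C\langle v\rangle^{C}h_2(\omega)$ for all $\omega,v$, the measure $h_1(\omega)\,d\omega$ is nonzero and doubling, and for some $r>1$ and all cubes $Q$,
$$\Big(\frac1{|Q|}\int_Qh_1^r\Big)^{1/r}\le\frac C{|Q|}\int_Qh_1 .$$

The requirement on $h_1$ says exactly that it is a Muckenhoupt $A_\infty$ weight ([9], Section 7.3). Examples are:

- $|\omega|^a$ with $a>-d$;
- $\prod_i|\omega_i|^{a_i}$ with all $a_i>-1$;
- finite products $\prod_l\min(1,|\omega-\omega^{(l)}|)^{a_l}$ with distinct $\omega^{(l)}$ and all $a_l>-d$.

The factor $h_2$ may be a Matérn density times any function bounded away from $0$ and $\infty$. Thus (S) allows long, negative, anisotropic and cyclical memory, and requires no smoothness of $h$.

THEOREM 1. *Suppose that* (S) *holds. There is a constant $C$ such that, for every $b\ge1$, every finite $A\subset\mathbb Z^d$ and all square integrable $F_k$ measurable with respect to $\{G(s):s\in B_k\}$,*
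$$\operatorname{Var}\Big(\sum_{k\in A}F_k\Big)\le C|A|^{1/r}\sum_{k\in A}\operatorname{Var}(F_k).\tag{3.1}$$
*In particular, $G$ satisfies* (D) *with $\rho(K)=CK^{-1+1/r}$.*

If $h_1(\omega)=|\omega|^{\gamma-d}$ with $0<\gamma<d$, any exponent $1/r>1-\gamma/d$ is available. No exponent below $1-\gamma/d$ is possible, as one sees by taking $F_k=\int_{B_k}G$ and $A$ a cube. By Section 2.2, every pointwise function of finitely many independent fields, each of which is either mixing as above or Gaussian with (S), satisfies (D) with a polynomial rate.

REMARK 3.1. Lattice fields and time series are included. Given a periodic $A_\infty$ spectral density $h_1$, take $h_2(\omega)=\langle\omega\rangle^{-d-1}/\sum_{j\in\mathbb Z^d}\langle\omega+2\pi j\rangle^{-d-1}$. The restriction of $G$ to $\mathbb Z^d$ then has spectral density $h_1$.

**4. The DRS method and its consistency properties.**

4.1. *Description of the method.* Choose a block side $b\ge1$, and consider the blocks $B_k$ contained in $\lambda R_0$.

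1. From the numbers of sites in these blocks, compute a bounded nonnegative estimate $\hat f$ of $f$ on $R_0$.
2. For a site $s\in B_k$, put $u=s/b-k$. Delete the site if $u\notin R_0$. Otherwise let it survive with probability $\hat f(u)/\sup\hat f$, independently of the other sites.
3. Choose an integer $m\ge1$, either in advance or from the numbers of survivors. Let $\mathcal A$ index the blocks with at least $m$ survivors, and put $K=|\mathcal A|$. In each such block select $m$ survivors at random. Their pairs $(u,W(s))$ form the $k$th *replica*.
4. Evaluate $T_{b,m}$ on each replica. Let $L_n$ be the empirical law of these $K$ values.

Quantities left undefined by an empty set or a zero denominator may be assigned arbitrarily. The error made in copying the design is measured by
$$\hat\varepsilon_n=\operatorname*{osc}_{R_0}\log(\hat f/f)+\max_k\operatorname*{osc}_{s\in B_k}\log f(s/\lambda),$$
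where osc means supremum minus infimum.

A histogram suffices in Step 1. Group the blocks into cubes of side $\nu\lambda$, where $\nu\to0$ and $n\nu^d/\log n\to\infty$. Among the cubes contained in $\lambda R_0$, take the one nearest to $\lambda x$, and let $\hat f(x)$ be its count divided by $n\nu^d$. Bernstein's inequality and the uniform continuity of $f$ give $\hat\varepsilon_n\to0$ in probability.

4.2. *Theoretical validity.* The first result holds for every sample size.

THEOREM 2. *Suppose that* (D) *holds. For every real-valued root, on the event $K\ge1$,*
$$E\big(\|L_n-J_{b,m,f}\|_\infty\mid\hat f,m,\mathcal A\big)\le3\{\rho(K)+K^{-1}\}^{1/3}+m^{1/2}\hat\varepsilon_n .$$

For the asymptotic result, let $\varepsilon_n\to0$ be constants such that $P(\hat\varepsilon_n\le\varepsilon_n)\to1$ and the number of blocks on which $f(s/\lambda)\ge e^{-\varepsilon_n}\sup f$ tends to infinity. Such constants exist whenever $b/\lambda\to0$ and $\hat\varepsilon_n\to0$ in probability. Put $\bar m=n(b/\lambda)^d$.

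THEOREM 3. *Suppose that* (D) *holds, that $b\to\infty$ and $b/\lambda_n\to0$, and that $\hat\varepsilon_n\to0$ in probability. Then $L_n$ converges weakly to $J$, in probability, in each of the following cases.*

(i) *$J_{\lambda_n,n,f}\Rightarrow J$, and $m\to\infty$ is nonrandom, with $b=\lambda_m$, $m\le\bar m$ and $m\varepsilon_n^2\to0$.*

(ii) *$J_{\lambda,n,g}\Rightarrow J$ along every admissible sequence, and $m$ is the smaller of $\lfloor\bar m\rfloor$ and the $K_0$th largest number of survivors, where $K_0\to\infty$ and $K_0=o((\lambda_n/b)^d)$.*

Part (i) asks nothing of the statistic except that it have a limit law. The limit may be stable, of extreme value type, or a multiple Wiener integral, and it may depend on $f$ and $c$ in any way.

The tuning conditions in (i) are easily met when $n/\lambda_n^d$ is nondecreasing. Then $m\le\bar m$ is automatic, and the other conditions hold if $m$ grows slowly enough. If $R_0$ is convex and $f$ is Hölder of order $\vartheta\in(0,1]$, a suitable histogram gives
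$$\varepsilon_n=O\{(n^{-1}\log n)^{\vartheta/(2\vartheta+d)}+(b\lambda^{-1}\log n)^\vartheta\}.$$
So $m$ may be a small power of $n$ when $\lambda_n$ exceeds a power of $n$, as in [19].

Part (ii) assumes that the limit is unaffected by vanishing changes of the design. In return, it allows every continuous positive $f$ and the full range of block sizes.

REMARK 4.1. Suppose that the root is $\tau_{\lambda,n}(\hat\theta-\theta)$, that $J$ is continuous, and that $\tau_{b,m}/\tau_{\lambda,n}\to0$ in probability. Replacing $\theta$ by the full-sample estimate shifts all the replicated roots by the same $o_p(1)$ amount. Their quantiles therefore give asymptotically exact confidence intervals. If the conditional law of the root given the sites converges to $J$, as in [19], then so does its unconditional law, and $L_n$ estimates both.

REMARK 4.2. I.i.d. measurement errors may be attached to the sites. Theorems 2 and 3 and their proofs are unchanged by such a nugget effect.

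4.3. *Clustered and preferential designs.* We now drop the independence of the sites from each other and from the field. Let $\Xi$ be a stationary marked point process of positive intensity, whose number of points in $\mathcal U$ has finite variance. Each point $s\in\lambda\mathcal U$ is observed, with its mark, independently with probability $\pi(s/\lambda)$. Here $\pi$ is an unknown Hölder function with supremum $1$. This is a standard model for inhomogeneous patterns [1]. Let $T_\lambda$ be any real measurable function of the observed pattern, and let $J_\lambda$ be its law.

Divide $\lambda\mathcal U$ into $M^d$ equal cubes, called cells. Let $\hat\pi(x)$ be the count of the cell containing $\lambda x$, divided by the largest cell count. Take the blocks $B_k$ inside a cell with the largest count, retain each observed point $s\in B_k$ with probability $\hat\pi(s/b-k)$, and translate by $-bk$. Let $L_\lambda$ be the empirical law of $T_b$ over these patterns.

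THEOREM 4. *Suppose that $\Xi$ satisfies* (D) *with a polynomial rate. Let $\lambda,M,b\to\infty$ with $\log b=o(\log M)$ and $\log M=o(\log\lambda)$. Then $\|L_\lambda-J_b\|_\infty\to0$ in probability. Hence, if $J_\lambda\Rightarrow J$, then $L_\lambda$ converges weakly to $J$ in probability.*

A Cox process whose intensity and marks are functions of a field satisfying (D) also satisfies (D), with rate $\rho(K)+K^{-1}$, because its blocks are independent given the field. Theorem 4 thus covers log-Gaussian preferential sampling [7] under (S), including the long-memory case.

**5. M-estimation in spatial regression models.**

5.1. *The model.* Consider the trend model
$$Y(s)=w(s/\lambda)'\beta+Z(s),\qquad\beta\in\mathbb R^p,$$
under the design of Section 2, with $Z$ stationary and jointly measurable. For a score function $\psi$, put $\xi(s)=\psi(Z(s))$ and $\sigma(s)=E\xi(0)\xi(s)$, and define
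$$a_\lambda^2=\lambda^{-d}\int_{|s|\le\lambda}|\sigma(s)|\,ds,\qquad \mathbb X_\lambda(\varphi)=a_\lambda^{-1}\int_{\mathcal U}\varphi(x)\xi(\lambda x)\,dx .$$
Functions on $R_0$ are extended by zero.

CONDITIONS.

(C.1) $w$ is continuous on $\bar R_0$, and $H=\int ww'f$ is nonsingular.

(C.2) $\psi$ is nondecreasing, and $\psi'$ is bounded and Lipschitz. Also $E\xi(0)=0$, $\sigma(0)<\infty$ and $\chi_0=E\psi'(Z(0))>0$.

(C.3) $Z$ satisfies (D).

(C.4) $a_\lambda^2$ is regularly varying with index $-\gamma$ for some $\gamma\in(0,d]$. The process $\mathbb X_\lambda$, indexed by bounded measurable $\varphi$, converges in finite-dimensional distributions to a process $\mathbb X$. The law of $\mathbb X(\varphi)$ is continuous unless $\varphi=0$ a.e.

Condition (C.4) asks that the field have a nondegenerate scaling limit, of whatever kind, and does not involve the design. By (8.1) below, convergence need only be checked for indicators of cubes.

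If $\sigma$ is integrable, $\int\sigma>0$ and the central limit theorem holds, then $\gamma=d$ and $\mathbb X$ is Gaussian white noise. In the noncentral limit theorems of [8] and [12], Chapter 2, $\xi$ has Hermite rank $q$ over an isotropic Gaussian field whose covariance is regularly varying with index $-\alpha$, where $q\alpha<d$. Then $\gamma=q\alpha$, and $\mathbb X(\varphi)$ is a nonzero multiple Wiener integral of order $q$, which has a density [25]. The procedure below uses none of $\gamma$, $q$, $a_\lambda$, $c$ and $f$.

5.2. *The procedure and its validity.* Partition $\mathcal U$ into cubes of side $1/j$, and let $\mathcal Q_j$ consist of those contained in $R_0$. Fix $j_0$ such that $|\mathcal Q_j|>p$ for all $j\ge j_0$. For a data set $(x_i,y_i)_{i\le N}$, define an estimate $\hat t$ and a scale statistic $D_j$ by
$$\sum_iw(x_i)\psi(y_i-w(x_i)'\hat t)=0,\qquad D_j=\sum_{Q\in\mathcal Q_j}\Big|\frac1N\sum_{x_i\in Q}\psi(y_i-w(x_i)'\hat t)\Big|.\tag{5.1}$$
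The data $(X_i,Y(s_i))$ give $\hat\beta$ and $D_j$. For a fixed vector $v\ne0$, our target is the unnormalized distribution function
$$P_n(t)=P\{v'(\hat\beta-\beta)\le t\}.$$

Form replicas from the residuals $Y(s_i)-w(X_i)'\hat\beta$, with $b$, $\hat f$ and $m$ chosen as in Theorem 3(ii). Applying (5.1) to the $k$th replica gives $T_k^*=v'\hat t$ and $D^*_{j,k}$. Let $\hat F$ and $\hat\Lambda_j$ be the empirical distribution functions of the $T_k^*$ and of the $T_k^*/D^*_{j,k}$. Put
$$\hat P_j(t)=\hat\Lambda_j(t/D_j),\qquad \hat e_j=K^{-1}\sum_{k\in\mathcal A}\sup_t|\hat\Lambda_j(t/D^*_{j,k})-\hat F(t)| .$$
Thus $\hat P_j$ estimates $P_n$, and $\hat e_j$ estimates its error.

Given a tolerance $\delta>0$, draw $\delta'$ uniformly from $(\delta/2,\delta)$; this serves only to avoid ties. Let $\hat\jmath$ be the least $j\in[j_0,n]$ with $\hat e_j<\delta'$, or $j_0$ if there is none. Set $\hat P=\hat P_{\hat\jmath}$.

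THEOREM 5. *Suppose that* (C.1)–(C.4) *hold. Then:*

(i) *$\hat P(v'(\hat\beta-\beta))$ is asymptotically uniform on $(0,1)$. Hence confidence intervals based on the quantiles of $\hat P$ are asymptotically exact.*

(ii) $\limsup_{n\to\infty}E\|\hat P-P_n\|_\infty\le\delta$.

By (ii), these are nearly the intervals one would use if $P_n$ were known. The next result shows that the tolerance cannot be removed by any method, even for the sample mean of a Gaussian field with a known memory exponent.

PROPOSITION 1. *Let $w\equiv1$, $\psi(x)=x$ and $0<\gamma<d$, and fix any design as in Section 2. Consider the centered Gaussian fields with covariance functions*
$$\sigma_\ell(s)=e^{-|s|}+\int_0^1e^{-t^2|s|^2}t^{\gamma-1}\ell(1/t)\,dt,$$
*where $\ell:[1,\infty)\to[1,4]$ is slowly varying. They all satisfy* (C.1)–(C.4). *No sequence of estimators $\tilde P_n$ has $\|\tilde P_n-P_n\|_\infty\to0$ in probability for all of them.*

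REMARK 5.1. Some questions are left open. We do not treat fixed-domain asymptotics, and we have not proved (D) for the non-Gaussian linear fields of [18]. Nor do we identify an optimal block size. When $m$ is close to $\bar m$, the accepted blocks come mainly from places where $f$ is near its maximum, so $K$ may be small in moderate samples. It is, however, observed.

**6. Proof of Theorem 1.** Replacing $G$ by $G(b\,\cdot)$ turns the blocks into unit cubes and the spectral density into $b^{-d}h(\cdot/b)$, which we again call $h$. Put $Q_j=j+\mathcal U$ and $\mu_j=\int_{Q_j}h$ for $j\in\mathbb Z^d$.

Before rescaling, $Q_j$ had side $1/b\le1$, and on such a cube $h_2$ is comparable to a constant. Hence (S) gives, with constants free of $b$ and some $D>0$,
$$\mu_j\le C\langle j-l\rangle^D\mu_l,\qquad\Big(\int_{Q_j}h^r\Big)^{1/r}\le C\mu_j,\qquad\int_{Q'}h\ge c(\theta)\mu_j .\tag{6.1}$$
In the last inequality, $Q'$ is any subcube of $\bar Q_j$ of side $\theta$, and $c(\theta)>0$. The first and third inequalities follow by iterating the doubling property. Put $N=D+d+1$.

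Let $\mathcal T$ be the set of finite sums $u(\omega)=\sum_\nu c_\nu e^{it_\nu\cdot\omega}$ with $c_\nu\in\mathbb C$ and $t_\nu\in\mathcal U$. Define
$$M_j(u)=\sup_{Q_j}|u|,\qquad\tilde M_j(u)^2=\sum_l\langle j-l\rangle^{-N}M_l(u)^2 .$$
The first inequality in (6.1) gives
$$\sum_j\mu_j\tilde M_j(u)^2\le C\sum_j\mu_jM_j(u)^2.\tag{6.2}$$

The following lemma is an analog of the weighted polynomial inequalities in [20]. Its proof uses the division into good and bad cubes from [15].

LEMMA 1. *For all $u\in\mathcal T$, $\ \sum_j\mu_jM_j(u)^2\le C\int|u|^2h$.*

PROOF. Call the left side $S$. It is finite because $u$ is bounded and $h$ is integrable. Take a Schwartz function $\zeta$ with $\int\zeta(v)e^{-it\cdot v}dv=1$ for all $t\in\mathcal U$. Then $u=u*\zeta$ and $\nabla u=u*\nabla\zeta$. By the Cauchy–Schwarz inequality, $M_j'=\sup_{Q_j}|\nabla u|\le C\tilde M_j(u)$. So (6.2) gives $\sum_j\mu_jM_j'^2\le C_1S$ for a constant $C_1\ge1$.

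Call $j$ good if $M_j'^2\le2C_1M_j(u)^2$. The other indices contribute at most $S/2$ to $S$. For good $j$, take a subcube of $\bar Q_j$ of side $\theta=(8dC_1)^{-1/2}$ containing a point where $|u|=M_j(u)$. On this subcube $|u|\ge M_j(u)/2$. Hence $\int_{Q_j}|u|^2h\ge c(\theta)\mu_jM_j(u)^2/4$. Summing over good $j$ gives $\int|u|^2h\ge c(\theta)S/8$. $\square$

PROOF OF THEOREM 1. Put $K=|A|$. Suppose first that each $F_k$ is a finite linear combination of values of $G$ on $k+\mathcal U$. Then there are $u_k\in\mathcal T$ such that
$$\operatorname{Var}(F_k)=\int|u_k|^2h,\qquad\operatorname{Var}\Big(\sum_kF_k\Big)=\int|u|^2h,\qquad u(\omega)=\sum_{k\in A}e^{ik\cdot\omega}u_k(\omega).$$
Put $V_j=\sum_k\tilde M_j(u_k)^2$. By the Cauchy–Schwarz inequality,
$$\sup_{Q_j}|u|^2\le KV_j.\tag{6.3}$$

Next take a Schwartz function $\zeta_1$ with $|\zeta_1|\ge1$ on $\mathcal U$ and with Fourier transform supported in $\mathcal U$. The function $e^{ik\cdot\omega}u_k(\omega)\zeta_1(\omega-j)$ has Fourier transform supported in $k+2\bar{\mathcal U}$. No point belongs to more than $3^d$ of these sets. Plancherel's theorem therefore gives
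$$\int_{Q_j}|u|^2\le\int|u\,\zeta_1(\cdot-j)|^2\le3^d\sum_k\int|u_k|^2|\zeta_1(\cdot-j)|^2\le CV_j.\tag{6.4}$$

By Hölder's inequality, (6.1), (6.3) and (6.4),
$$\int_{Q_j}|u|^2h\le C\mu_j\Big(\sup_{Q_j}|u|^2\Big)^{1/r}\Big(\int_{Q_j}|u|^2\Big)^{1-1/r}\le CK^{1/r}\mu_jV_j .$$
Sum over $j$, and apply (6.2) and Lemma 1 to each $u_k$. This proves (3.1) for linear $F_k$.

We pass to general $F_k$ by a tensor argument, whose two-block form goes back to [14]. For closed subspaces of a Hilbert space with orthogonal projections $\Pi_k$, the inequality $\|\sum x_k\|^2\le\Gamma\sum\|x_k\|^2$ for all $x_k$ in these subspaces is equivalent to $\sum\Pi_k\le\Gamma I$. Indeed, $\sum\Pi_k$ is the summation map composed with its adjoint.

Let $\mathcal H$ be the closed linear span of the variables $G(s)$, and let $\Pi_k$ project onto the span of those with $s\in k+\mathcal U$. We have shown that $\sum_k\Pi_k\le\Gamma I$ with $\Gamma=CK^{1/r}$.

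The centered square integrable functions of $G$ form the orthogonal sum of the symmetric tensor powers of $\mathcal H$ of orders $q\ge1$. On the $q$th power, conditional expectation given the $k$th block acts as $\Pi_k^{\otimes q}$ ([13], Chapter 4). Since
$$\sum_k\Pi_k^{\otimes q}\le\sum_k\Pi_k\otimes I^{\otimes(q-1)}\le\Gamma I,$$
the sum of these conditional expectations is at most $\Gamma I$ on centered functions. The same equivalence now yields (3.1). $\square$

**7. Proofs of Theorems 2, 3 and 4.**

PROOF OF THEOREM 2. Let $\mathcal G$ record, for each site, the block containing it (if any), whether it survived Step 2, and whether and in what order it was selected in Step 3. Then $\hat f$, $m$ and $\mathcal A$ are $\mathcal G$-measurable, and $W$ is independent of $\mathcal G$ and the sites.

Given only the block labels, $\hat f$ is fixed and the sites are independent, each following the design density restricted to its block. Conditioning on the survival of a site multiplies its density by its survival probability. The selection in Step 3 does not look at positions. Thus, given $\mathcal G$, all the points $u$ in the replicas are independent, and those of the $k$th replica have density
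$$g_k(u)\propto\hat f(u)f(b(k+u)/\lambda),\qquad u\in R_0 .$$
The oscillation of $\log(g_k/f)$ is at most $\hat\varepsilon_n$. As both densities integrate to one,
$$|\log(g_k/f)|\le\hat\varepsilon_n.\tag{7.1}$$
By stationarity, the $k$th replica has exactly the law of the data in $\mathcal E(b,m,g_k)$.

Put $\bar J=K^{-1}\sum_{k\in\mathcal A}J_{b,m,g_k}$ and $V=\rho(K)+K^{-1}$. For a root of any dimension and any measurable $\varphi$ with values in $[0,1]$,
$$E\Big(\int\varphi\,dL_n\Bigm|\mathcal G\Big)=\int\varphi\,d\bar J,\qquad\operatorname{Var}\Big(\int\varphi\,dL_n\Bigm|\mathcal G\Big)\le V.\tag{7.2}$$
To obtain the variance bound, condition also on $W$. The replicas are then independent, which accounts for the term $K^{-1}$. The conditional mean of the $k$th summand is a $[0,1]$-valued function of $W$ on $B_k$, and (D) accounts for $\rho(K)$.

For a real root, let $t_1,\dots,t_{q-1}$ be the quantiles of $\bar J$ of orders $1/q,\dots,(q-1)/q$. By monotonicity, $\|L_n-\bar J\|_\infty$ is at most $1/q$ plus the largest discrepancy on the $2(q-1)$ open and closed half-lines ending at these points. By (7.2), with $q=\lceil V^{-1/3}\rceil$,
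$$E(\|L_n-\bar J\|_\infty\mid\mathcal G)\le q^{-1}+\{2(q-1)V\}^{1/2}\le3V^{1/3}.\tag{7.3}$$

Finally, (7.1) gives $\int(\sqrt{g_k}-\sqrt f)^2\le\hat\varepsilon_n^2/2$. Squared Hellinger distance is subadditive over products, and Hellinger distance dominates total variation. Hence
$$d_{\rm TV}(\bar J,J_{b,m,f})\le m^{1/2}\hat\varepsilon_n.\tag{7.4}$$
The theorem follows from (7.3) and (7.4). $\square$

PROOF OF THEOREM 3. Carry out Step 2 by comparing the survival probabilities with independent uniform variables attached to the sites. For $\varepsilon>0$, let $N_k$ count the sites in $b(k+R_0)$ whose uniform variable is at most $e^{-\varepsilon}f(u)/\sup f$. On the event $\hat\varepsilon_n\le\varepsilon$, the block $B_k$ has at least $N_k$ survivors.

The $N_k$ are multinomial counts whose cell probabilities tend to zero. Call $B_k$ *$\varepsilon$-dense* if $f(s/\lambda)\ge e^{-\varepsilon}\sup f$ on it. For such a block,
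$$EN_k=\bar m\int_{R_0}f(b(k+u)/\lambda)\,\frac{e^{-\varepsilon}f(u)}{\sup f}\,du\ge e^{-2\varepsilon}\bar m.\tag{7.5}$$

In case (i), take $\varepsilon=\varepsilon_n$, so that the right side of (7.5) is at least $m-o(m^{1/2})$. Fix an integer $I$. For large $n$ we can choose $I$ blocks that are $\varepsilon_n$-dense, and their standardized counts are asymptotically independent standard normal variables. So $K$ is asymptotically stochastically at least a binomial $(I,1/2)$ variable. As $I$ is arbitrary, $K\to\infty$ in probability. Since $J_{b,m,f}=J_{\lambda_m,m,f}\Rightarrow J$, relations (7.2) and (7.4) show that
$$\int\varphi\,dL_n\to\int\varphi\,dJ\quad\text{in probability}\tag{7.6}$$
for every bounded continuous $\varphi$.

In case (ii), fix $\varepsilon>0$. The number of $\varepsilon$-dense blocks is at least a positive multiple of $(\lambda/b)^d$. Since $\bar m\to\infty$, each has $N_k\ge e^{-3\varepsilon}\bar m$ with probability tending to one uniformly. By Markov's inequality, at least half of them do so with probability tending to one. Hence $m/\bar m\to1$ in probability, while $K\ge K_0\to\infty$.

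Choose $\eta_n\to0$ such that $m\ge(1-\eta_n)\bar m$ and $\hat\varepsilon_n\le\eta_n$ with probability tending to one. Any sequence $(b,m',g)$ with $(1-\eta_n)\bar m\le m'\le\bar m$ and $|\log(g/f)|\le\eta_n$ is admissible. So $\int\varphi\,dJ_{b,m',g}\to\int\varphi\,dJ$ uniformly over these choices, and (7.1) and (7.2) give (7.6) again.

In both cases, applying (7.6) to a countable convergence-determining class completes the proof. $\square$

PROOF OF THEOREM 4. Attach two independent uniform marks $U,U'$ to each point of $\Xi$. A point $s$ is observed if $U\le\pi(s/\lambda)$, and it passes the second thinning if $U'\le\hat\pi(s/b-k)$. Conditioning on $\Xi$ shows that the enlarged process satisfies (D) with rate $CK^{-\kappa}$ for some $\kappa>0$.

A cell count is a sum of contributions from $O((\lambda/M)^d)$ unit blocks, and these contributions have bounded second moments. Truncating them at a level $\tau$ and using (D) gives
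$$(\lambda/M)^{-d}E|\text{count}-E\,\text{count}|\le C\{\tau(\lambda/M)^{-d\kappa/2}+\tau^{-1}\}.$$
For a suitable $\tau$, this is $O((\lambda/M)^{-d\kappa/4})$. As $M=\lambda^{o(1)}$, the sum of these bounds over all cells is $o(M^{-1})$. Let $\vartheta\le1$ be the Hölder exponent of $\pi$. It follows that $\|\hat\pi-\pi\|_\infty\le\varepsilon:=CM^{-\vartheta}$ with probability tending to one. On this event, $\pi(s/\lambda)\ge1-\varepsilon$ on the chosen cell.

Define the *ideal* pattern in $B_k$ to consist of all points of $\Xi$ in $B_k$ with $U'\le\pi(s/b-k)$. After translation, it has exactly the law of the observed pattern at scale $b$. Call $B_k$ *exceptional* if it contains a point with $U>1-\varepsilon$ or $|U'-\pi(s/b-k)|\le\varepsilon$. This has probability $O(b^d\varepsilon)=o(1)$. On the event above, the actual and ideal patterns agree in every nonexceptional block of the chosen cell.

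Each cell contains $K=\lambda^{d-o(1)}$ blocks. By (D) and the argument for (7.3), the ideal empirical distribution function in a fixed cell is within $O(K^{-\kappa/3})$ of $J_b$ in expected supremum norm. The proportion of exceptional blocks differs from its mean by at most the same order. The sum of these errors over the $\lambda^{o(1)}$ cells tends to zero, so they are negligible in the chosen cell. $\square$

**8. Proof of Theorem 5.** We begin with three consequences of the conditions. First, let $\varphi$ be supported in a cube $Q\subset\mathcal U$ of side $1/j$. Young's inequality and regular variation give
$$E\mathbb X_\lambda(\varphi)^2\le\frac{\int\varphi^2}{a_\lambda^2\lambda^d}\int_{|s|\le\sqrt d\lambda/j}|\sigma(s)|\,ds=\{(\sqrt d/j)^{d-\gamma}+o(1)\}\int\varphi^2.\tag{8.1}$$
By Fatou's lemma, the limiting bound holds for $\mathbb X$.

Second, by stationarity, $\mathbb X_\lambda(1_Q)$ has the law of $j^{-d}(a_{\lambda/j}/a_\lambda)\mathbb X_{\lambda/j}(1_{\mathcal U})$. Therefore
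$$\mathbb X(1_Q)\overset d=j^{\gamma/2-d}\,\mathbb X(1_{\mathcal U}).\tag{8.2}$$

Third, for bounded $\varphi$ and integrable $\Phi(Z(0))$,
$$\int\varphi(x)\Phi(Z(\lambda x))\,dx\to E\Phi(Z(0))\int\varphi\quad\text{in }L^1.\tag{8.3}$$
For bounded $\Phi$ this follows from (D) with $b=1$, and in general it follows by truncation.

In the experiment $\mathcal E(\lambda,n,g)$, put $S_n(\varphi)=n^{-1}\sum_i\varphi(X_i)\xi(\lambda X_i)$. Let $\mathbb B$ be standard Gaussian white noise independent of $\mathbb X$, and define
$$S(\varphi)=\mathbb X(\varphi f)+\kappa_0\mathbb B(\varphi\sqrt f),\qquad\kappa_0^2=\frac{\sigma(0)}{c\int|\sigma|}.$$
Here $\kappa_0=0$ if the denominator is infinite. Note that $\kappa_0>0$ forces $\gamma=d$.

LEMMA 2. *Along every admissible sequence, $S_n/a_\lambda$ converges to $S$ in finite-dimensional distributions.*

PROOF. By linearity it suffices to consider one bounded $\varphi$. Write
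$$S_n(\varphi)/a_\lambda=\mathbb X_\lambda(\varphi g)+(na_\lambda^2)^{-1/2}N_n,\qquad N_n=\sqrt n\{S_n(\varphi)-E(S_n(\varphi)\mid Z)\}.$$
By (8.1), $g$ may be replaced by $f$ in the first term. Also $na_\lambda^2\to c\int|\sigma|$.

Given $Z$, the variable $N_n$ is a normalized sum of i.i.d. terms. By (8.3), its conditional variance tends in probability to $\sigma(0)\int\varphi^2f$. Lindeberg's condition holds in probability, because $E\xi(0)^21\{|\xi(0)|>\eta\sqrt n\}\to0$ for each $\eta>0$. So the conditional characteristic function of $N_n$ tends in probability to that of $N(0,\sigma(0)\int\varphi^2f)$. This gives both the normal limit and its independence of the first term. $\square$

For $Q\in\mathcal Q_j$, put $\varphi_Q=1_Q-w'H^{-1}\int_Qwf$. This function is orthogonal to $w$ in $L^2(f)$.

LEMMA 3. *Take an admissible sequence and numbers $\eta_n\to0$. Apply* (5.1) *to the data $(X_i,Z(\lambda X_i)+z_i)$, where $|z_i|\le\eta_na_\lambda$. With probability tending to one, solutions exist for all such $(z_i)$. Uniformly over $(z_i)$ and over solutions, for fixed $j$,*
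$$\hat t=\chi_0^{-1}H^{-1}S_n(w)+o_p(a_\lambda),\qquad D_j=\sum_{Q\in\mathcal Q_j}|S_n(\varphi_Q)|+o_p(a_\lambda).$$

PROOF. By (8.3) and the conditional Chebyshev inequality, $n^{-1}\sum\varphi(X_i)\psi'(Z(\lambda X_i))\to\chi_0\int\varphi f$ in probability for bounded $\varphi$. The functions $\psi,\psi'$ are Lipschitz and $a_\lambda\to0$. So for each fixed $C_0$, uniformly in $|t|\le C_0a_\lambda$ and in $(z_i)$,
$$\frac1n\sum_i\varphi(X_i)\psi(Z(\lambda X_i)+z_i-w(X_i)'t)=S_n(\varphi)-\chi_0\Big(\int\varphi w'f\Big)t+o_p(a_\lambda).\tag{8.4}$$

For $\varphi=w$, the left side is minus the gradient of a convex function of $t$. Since $S_n(w)=O_p(a_\lambda)$, its inner product with $t$ is negative on the whole sphere $|t|=C_0a_\lambda$, with limiting probability as close to one as we wish when $C_0$ is large. On that event the convex function has minimizers, and all of them lie inside the sphere. Now use (8.4) at $t=\hat t$, first with $\varphi=w$ and then with $\varphi=1_Q$. $\square$

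Put $T=\chi_0^{-1}v'H^{-1}S(w)$ and $\Delta_j=\sum_{Q\in\mathcal Q_j}|S(\varphi_Q)|$. Let $F$ and $\Lambda_j$ be the distribution functions of $T$ and $T/\Delta_j$.

LEMMA 4. *For $j\ge j_0$, $\Delta_j>0$ a.s., and $F$ and $\Lambda_j$ are continuous. There are constants $d_j$ such that $\Delta_j/d_j\to1$ in probability as $j\to\infty$.*

PROOF. By (C.4), $S(\varphi)$ has a continuous law whenever $\varphi$ is nonzero in $L^2(f)$. So $F$ is continuous. Since $|\mathcal Q_j|>p$, some $\varphi_Q$ is nonzero, and $\Delta_j>0$ a.s.

If $T=t\Delta_j$, then $S(\varphi)=0$ for one of the finitely many functions $\varphi=\chi_0^{-1}v'H^{-1}w-t\sum_Q\pm\varphi_Q$. Each of these is nonzero by orthogonality. So $P(T=t\Delta_j)=0$, and $\Lambda_j$ is continuous.

Put $V_Q=j^{d-\gamma/2}|S(1_Q)|$. By (8.1), $EV_Q^2\le C$ uniformly in $j$ and $Q$. By Jensen's inequality, (8.1) and (8.2),
$$EV_Q\ge j^{d-\gamma/2}E|\mathbb X(f1_Q)|\ge(\inf_{R_0} f)\,E|\mathbb X(1_{\mathcal U})|-C\operatorname*{osc}_Qf,$$
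which is bounded away from zero for large $j$.

For $\tau>0$, the average of $\min(V_Q,\tau)$ over $\mathcal Q_j$ has variance at most $\tau^2\{\rho(|\mathcal Q_j|)+|\mathcal Q_j|^{-1}\}$. Indeed, its terms are independent given $\mathbb X$, and their conditional means are bounded continuous functions of $\mathbb X(f1_Q)$. The same functions of $\mathbb X_\lambda(f1_Q)$ depend on $Z$ only through the cubes $\lambda Q$, which are blocks of a translated grid. So (D) applies to them, and the bound passes to the limit $\lambda\to\infty$.

Since $E(V_Q-\tau)_+\le C/\tau$, the average of $V_Q-EV_Q$ tends to zero in $L^1$. Hence $\sum_Q|S(1_Q)|/d_j\to1$ in probability, where $d_j=\sum_QE|S(1_Q)|$ is at least a positive multiple of $j^{\gamma/2}$. Finally, $\Delta_j$ differs from $\sum_Q|S(1_Q)|$ by at most $C|S(w)|=o_p(d_j)$. $\square$

PROOF OF THEOREM 5. Fix $j\ge j_0$. By Lemmas 2 and 3,
$$a_\lambda^{-1}(v'(\hat\beta-\beta),D_j)\Rightarrow(T,\Delta_j).\tag{8.5}$$
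The residuals differ from the errors by $O_p(a_\lambda)$, uniformly over sites. Potter's bounds give $a_\lambda/a_b\to0$. So for some $\eta_n\to0$, these differences are at most $\eta_na_b$ with probability tending to one.

Consider the replicas formed from the true errors. By Lemma 2, Theorem 3(ii) applies to the root $a_\lambda^{-1}(S_n(w),(S_n(\varphi_Q))_Q)$. As in the proof of that theorem, the remainder bounds of Lemma 3 hold uniformly over the experiments $\mathcal E(b,m,g_k)$, outside a $\mathcal G$-measurable event of vanishing probability. By Markov's inequality, the proportion of replicas in which a remainder exceeds any fixed positive multiple of $a_b$ tends to zero in probability. These bounds are uniform in $(z_i)$, so they apply to the residuals.

It follows that the empirical law of $a_b^{-1}(T_k^*,D^*_{j,k})$ converges weakly, in probability, to the law of $(T,\Delta_j)$. By Lemma 4,
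$$\|\hat\Lambda_j-\Lambda_j\|_\infty\to0,\qquad\|\hat F(a_b\,\cdot)-F\|_\infty\to0\qquad\text{in probability}.\tag{8.6}$$
From (8.5) and (8.6), $\hat P_j(v'(\hat\beta-\beta))\Rightarrow\Lambda_j(T/\Delta_j)$, which is uniform.

The function $R_j(y)=\sup_t|\Lambda_j(t/y)-F(t)|$ is bounded and continuous on $(0,\infty)$. Put $e_j=ER_j(\Delta_j)$. Since $\|P_n(a_\lambda\,\cdot)-F\|_\infty\to0$, the preceding limits give
$$E\|\hat P_j-P_n\|_\infty\to e_j,\qquad\hat e_j\to e_j\quad\text{in probability}.$$
By Lemma 4, as $j\to\infty$ we have $\Lambda_j(\cdot/d_j)\to F$ uniformly and $\Delta_j/d_j\to1$ in probability. Hence $e_j\to0$.

Now condition on $\delta'$, which a.s. differs from every $e_j$. With probability tending to one, $\hat\jmath$ equals the least $j\ge j_0$ with $e_j<\delta'$. Both assertions hold for this fixed $j$, and integrating over $\delta'$ completes the proof. $\square$

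**9. Proof of Proposition 1.** The function $e^{-t^2|s|^2}$ is the characteristic function of $N(0,2t^2I)$, and $e^{-|s|}$ has spectral density proportional to $(1+|\omega|^2)^{-(d+1)/2}$. So the spectral density of $\sigma_\ell$ lies between two positive multiples of $|\omega|^{\gamma-d}\langle\omega\rangle^{-\gamma-1}$. Thus (S) holds, and Theorem 1 gives (C.3).

By dominated convergence, $\sigma_\ell(s)\sim C|s|^{-\gamma}\ell(|s|)$. This gives (C.4), with a Gaussian limit whose covariance kernel is proportional to $|x-y|^{-\gamma}$. Conditions (C.1) and (C.2) are immediate.

Take $\beta=0$. Put
$$I(t)=\iint e^{-t^2|x-y|^2}f(x)f(y)\,dx\,dy\le\min(1,Ct^{-d}),\qquad V=\int_0^\infty t^{\gamma-1}I(t)\,dt .$$
The sample mean $\hat\beta$ differs from $\int f(x)Z(\lambda x)\,dx$ by $O_p(n^{-1/2})=o_p(\lambda^{-\gamma/2})$. Hence $\lambda^{\gamma/2}\hat\beta$ is within $o_p(1)$ of a centered normal variable with variance
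$$\int_0^\lambda t^{\gamma-1}\ell(\lambda/t)I(t)\,dt+o(1).\tag{9.1}$$

Suppose that $\tilde P_n$ is consistent for every $\ell$. Let $\eta$ be one third of the supremum distance between $N(0,V)$ and $N(0,4V)$. Let $E_n$ be the event that $\tilde P_n(\lambda^{-\gamma/2}\,\cdot)$ is within $\eta$ of $N(0,V)$. If $\ell=1$ outside a bounded set, then (9.1) gives $P_\ell(E_n)\to1$.

For an integer $q\ge1$, define the tent function
$$\theta_{q,n}(y)=3\{1-q^{-1}|\log(y/\lambda_n)|\}_+ .$$
We claim that, for $q$ fixed and $\ell$ equal to $1$ outside a bounded set,
$$P_{\ell+\theta_{q,n}}(E_n)\to1.\tag{9.2}$$

Under the perturbed law, the field is $Z_0+Z_1$, where $Z_0$ has covariance $\sigma_\ell$ and $Z_1$ is an independent Gaussian field. The spectral measure $\Gamma_1$ of $Z_1$ is a mixture of the laws $N(0,2t^2I)$ over $t\le e^q/\lambda$, with total mass at most $C_q\lambda^{-\gamma}$.

Condition on the sites. Let $\Sigma$ be the covariance matrix of $(Z_0(s_i))_{i\le n}$, let $h$ be the spectral density of $Z_0$, and put $\mathbf e_\omega=(e^{is_l\cdot\omega})_{l\le n}$. Lemma 1 and (6.1), applied with $b=\lambda$, give
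$$\mathbf e_\omega^*\Sigma^{-1}\mathbf e_\omega=\sup_u\frac{|u(\omega)|^2}{\int|u|^2h}\le\frac{C\langle\lambda\omega\rangle^D}{\int_{\lambda^{-1}\mathcal U}h}\le C\lambda^\gamma\langle\lambda\omega\rangle^D,$$
where $u$ ranges over the nonzero linear combinations of the functions $e^{is_l\cdot\omega}$. For $\mathbf z=(Z_1(s_i))_{i\le n}$ it follows that
$$E\,\mathbf z'\Sigma^{-1}\mathbf z=E\int\mathbf e_\omega^*\Sigma^{-1}\mathbf e_\omega\,\Gamma_1(d\omega)\le C_q .$$

The Cauchy–Schwarz inequality for a Gaussian shift gives
$$P_{\ell+\theta_{q,n}}(E_n^c\mid\text{sites},\mathbf z)\le\{P_\ell(E_n^c\mid\text{sites})\exp(\mathbf z'\Sigma^{-1}\mathbf z)\}^{1/2}.$$
The right side tends to zero in probability, which proves (9.2).

Now put $\ell_0=1$ and $\ell_q=\ell_{q-1}+\theta_{q,n_q}$, where $n_q>n_{q-1}$ is so large that:

- the new tent lies to the right of all earlier ones;
- $P_{\ell_q}(E_{n_q})\ge1-1/q$;
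- adding the tent changes the laws of the samples of sizes $n_1,\dots,n_{q-1}$ by at most $2^{-q}$ in total variation.

The second requirement can be met by (9.2). The third can be met because the added covariance tends to zero uniformly as $n_q\to\infty$, while the covariance matrices of those fixed samples are a.s. nonsingular.

The limit $\ell=\lim\ell_q$ takes values in $[1,4]$. It is slowly varying, since its slope as a function of $\log y$ tends to zero. By construction, $P_\ell(E_{n_q})\to1$. However, $\ell(\lambda_{n_q}/t)\to4$ for each $t>0$, so (9.1) shows that $\lambda^{\gamma/2}\hat\beta\Rightarrow N(0,4V)$ along $(n_q)$. This contradicts the consistency of $\tilde P_n$ for this $\ell$. $\square$
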